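\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\veps}{\varepsilon}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\fail}{\textsc{fail}}
\newcommand{\IO}[2]{\mbox{}\\ \textit{Input:} #1\\ \textit{Output:} #2}

\title{Optimal recognition of alternating groups\\ of unknown degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-sided Monte-Carlo algorithm for the constructive recognition of a
black-box group $\langle X\rangle$ as an alternating or symmetric group of
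unknown degree at most $N$. It uses $\mcO(|X|N\log N)$ black-box operations and
a constant number of random elements, and we prove that this number of
operations is optimal. If a small probability of error is allowed on both sides,
then $N^{o(1)}$ operations suffice to recognise the group and to find its degree
and standard generators.
\end{abstract}

\section{Introduction}

Structural computation with matrix groups reduces to the constructive
recognition of simple groups, and it is desirable to do this independently of
the representation. We therefore work with a finite black-box group
$G=\langle X\rangle$. An algorithm can access its elements only by multiplying,
inverting and testing equality. Each of these \emph{operations} costs at most
$\mu$, and an independent uniform random element costs at most $\rho$. Running
times count these costs. No order oracle is available.

Algorithms for $\Alt_n$ and $\Sym_n$ with $n$ given are due to Bratus and Pak
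\cite{BP} and to Beals, Leedham-Green, Niemeyer, Praeger and Seress
\cite{Beals}. For constant error probability the latter takes time
$\mcO(|X|n\log(n)\mu+n\rho)$. Jambor, Leuner, Niemeyer and Plesken \cite{JLNP}
need only an upper bound $N$ for the degree. Their one-sided Monte-Carlo
algorithm has error probability $\veps$ and takes time
\[
 \mcO\bigl(N\log(N)^2\log(\veps^{-1})(|X|\mu+\rho)\bigr).
\]
To our knowledge this is the best bound so far. We determine the correct order
of magnitude. Logarithms are natural unless a base is shown, and
\[
 L(x):=\exp\sqrt{\log x\,\log\log x}=x^{o(1)}.
\]

\begin{theorem}\label{thm:main}
There is an algorithm which, given a black-box group $G=\langle X\rangle$, an
integer $N\ge9$ and $0<\veps<1$, behaves as follows. If $G\cong\Alt_n$ or
$G\cong\Sym_n$ with $9\le n\le N$, then with probability at least $1-\veps$ it
returns $n$, standard generators of $G$, and the images of $X$ under the
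corresponding isomorphism. In all other cases it reports failure. It takes time
\[
 \mcO\Bigl(|X|N\log(N)\mu+\log(2/\veps)\bigl(L(N)^{3/2}\mu+\rho\bigr)\Bigr)
\]
and stores $\mcO(\log N)$ group elements. For $G\cong\Alt_n$ or $G\cong\Sym_n$,
the first term can be replaced by $|X|n\log(n)\mu$.
\end{theorem}

For fixed $\veps$ this saves a factor $\log N$ in the number of operations, and
the number of random elements drops from $\mcO(N\log(N)^2)$ to $\mcO(1)$. The
first term cannot be improved, even if the degree is known and random elements
are free.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and let $n$ be sufficiently large. Suppose that a randomised
black-box algorithm accepts every generating $d$-tuple of $\Alt_n$ with
probability at least $1/2$, and never accepts a generating $d$-tuple of
$\Alt_n\times\Alt_n$.
\begin{enumerate}
\item Some run on $\Alt_n$ makes at least $(d-1)\log_2(n!)-d-2$ equality tests.
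\item If $d\le n$, then some run on $\Alt_n$ forms $\Omega(dn)$ group elements.
\end{enumerate}
\end{theorem}

The second bound is also attained, see Remark~\ref{rem:table}. These bounds
depend on the requirement that a positive answer is never wrong. Without it, the
number of operations becomes smaller than any power of $N$.

\begin{theorem}\label{thm:fast}
There is an algorithm which, given any black-box group $G$, an integer $N\ge9$
and $0<\veps<1$, does the following with probability at least $1-\veps$. It
decides correctly whether $G\cong\Alt_n$ or $G\cong\Sym_n$ for some
$9\le n\le N$, and if so returns the isomorphism type and standard generators of
$G$. It takes time
\[
 \mcO\Bigl(\log(2/\veps)\bigl(L(N)^{3/2}\mu+\rho\bigr)\Bigr)
\]
and stores $\mcO(\log N)$ group elements.
\end{theorem}

In Theorems~\ref{thm:main} and~\ref{thm:fast}, the isomorphism and its inverse
can afterwards be evaluated in time $\mcO(n\log(n)\mu)$ per element, as in
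\cite{Beals}. To reject the other groups in Theorem~\ref{thm:fast} we use the
following criterion.

\begin{theorem}\label{thm:normal}
Let $A\cong\Alt_k$ with $k\ge9$ be a subgroup of a finite group $G$, and let $t$
be a $3$-cycle of $A$. If more than three quarters of the $G$-conjugates of $t$
are $3$-cycles of $A$, then $G$ has a normal subgroup $\Alt_n$ with $k\le n<2k$
in which $A$ is the pointwise stabiliser of $n-k$ points.
\end{theorem}

Several ideas come from earlier work. Reducing supports by commutators is due to
Babai, Beals and Seress \cite{BBS}, and searching for a long cycle among
elements $xy^j$ is due to Babai and Hayes \cite{BH}; see also \cite{HSZ}. Our
use of a smooth exponent is modelled on factoring algorithms such as Lenstra's
\cite{Len}. Long cycles are built from conjugates of a $3$-cycle in \cite{JLNP}.
Our test for standard generators is a doubling argument in the style of the
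short presentations of \cite{BCLO,GKKL}, and our evaluation of the isomorphism
is a variant of that in \cite{Beals}. The main new procedure passes from a
$3$-cycle to standard generators in $\mcO(\log(n)^2)$ operations, once $n$ is
known up to a factor of two.

The results are asymptotic. We have not optimised the constants or implemented
the algorithms. We do not know whether $L(N)^{3/2}$ can be replaced by a power
of $\log N$. The only step which prevents this is the search for one element
moving between $n/24$ and $n/6$ points.

Sections~\ref{sec:prelim} and~\ref{sec:outline} contain notation and an outline.
Section~\ref{sec:details} gives the algorithms and proves
Theorems~\ref{thm:main} and~\ref{thm:fast}. The estimates they rely on, and
Theorem~\ref{thm:normal}, are proved in Section~\ref{sec:prob}.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

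Permutations act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The set of
points moved by $x$ is $\supp x$. It is invariant under every permutation
commuting with $x$. We use the standard facts that
\begin{equation}\label{eq:comm}
 |\supp[x,y]|\le3\,|\supp x\cap\supp y|,
\end{equation}
and that $[x,y]$ is a $3$-cycle if the supports share exactly one point.

For distinct $p,q\ge3$ put $c_p:=(1,2,p)$ and $\tau_{p,q}:=(1,2)(p,q)$. Then
\begin{equation}\label{eq:c}
 c_pc_q=(1,q)(2,p),\qquad c_pc_q^{-1}=(2,p,q),\qquad
 \tau_{p,q}=c_p^{-1}c_qc_p^{-1}.
\end{equation}
For distinct $p_0,\dots,p_j\ge3$ we have
\begin{equation}\label{eq:tau}
 \tau_{p_{j-1},p_j}\cdots\tau_{p_1,p_2}\tau_{p_0,p_1}=(1,2)^j(p_0,\dots,p_j).
\end{equation}
In any group, Horner's rule (cf.\ \cite{GKKL}) reads
\begin{equation}\label{eq:horner}
 v\,v^r\cdots v^{r^{j-1}}=(vr^{-1})^jr^j,\qquad
 v^{r^{j-1}}\cdots v^r\,v=r^{-j}(rv)^j.
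\end{equation}
Such products therefore cost $\mcO(1+\log j)$ operations.

We need the presentations of Carmichael and of Moore \cite[\S6.3]{CM}:
\begin{align}
 \Alt_k&=\langle c_3,\dots,c_k\mid c_p^3=(c_pc_q)^2=1\ (p\ne q)\rangle,
 \label{eq:carm}\\
 \Alt_k&=\langle y_1,\dots,y_{k-2}\mid y_1^3=y_i^2=(y_{i-1}y_i)^3=1\ (i\ge2),
 \notag\\
 &\hspace{12em}(y_iy_j)^2=1\ (j\ge i+2,\ i\ge1)\rangle,\label{eq:moore}
\end{align}
where $y_1=c_3$ and $y_i=\tau_{i+1,i+2}$ for $i\ge2$.

Let $k\ge9$. Call $(s,t)$ a \emph{standard pair of degree $k$} in $G$ if an
embedding $\iota:\Alt_k\to G$ maps $(1,2)^{k+1}(3,\dots,k)$ to $s$ and $(1,2,3)$
to $t$. We then identify $A:=\langle s,t\rangle$ with $\Alt_k$. We have
$c_p=(t^{s^{p-3}})^{\pm1}$, with sign $-1$ exactly when $k$ and $p$ are both
even. The pair is \emph{full} in $G$ if $\iota$ is surjective or extends to an
isomorphism $\Sym_k\to G$. In this case the \emph{standard generators} of $G$
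are $s$, $t$ and, for $\Sym_k$, the image $\theta$ of $(1,2)$. Since
$\operatorname{Aut}(\Alt_k)=\Sym_k$, the pair is full if and only if $A$ is
normal in $G$ with trivial centraliser.

If $\Alt_n$ with $n\ge9$ is normal in $G$, then conjugation gives a homomorphism
$G\to\Sym_n$. We let $G$ act on $\{1,\dots,n\}$ through it, possibly
unfaithfully. An element of $G$ commutes with $v\in\Alt_n$ if and only if its
image does.

We write $n_0\ge128$ for a sufficiently large absolute constant, and $\kappa$
for an absolute constant which is sufficiently large in terms of $n_0$.
\emph{Constant probability} means probability at least some positive absolute
constant. The letter $m$ denotes a power of two with $m\ge n_0$, and $m$
\emph{fits} $n$ if $m/2<n\le m$. With $m$ we associate the parameters
\begin{gather*}
 Y:=L(m)^{7/10},\qquad
 M:=\prod_{p\le Y,\ p\text{ prime}}p^{\lfloor\log_pm\rfloor},\qquad
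 J:=\lceil L(m)^{3/4}\rceil,\\
 K:=\lceil\log(m)^2\rceil,\qquad T:=\lceil\log(m)^8\rceil.
\end{gather*}

\section{Outline of the algorithms}\label{sec:outline}

Suppose that $G$ is $\Alt_n$ or $\Sym_n$. We try all $m<2N$, so we may assume
that $m$ fits $n$.

The first step finds a $3$-cycle. Among $J$ elements we expect one with a very
long cycle whose length divides $M$. Its $M$-th power moves at most $n/6$
points. Commutators reduce this to at most $n^{1/3}$ points. A binary search
then finds a conjugate whose support meets the given one in a single point, and
one more commutator is a $3$-cycle.

The second step finds a standard pair. The same binary search gives a cycle on a
set $\Delta$ of at least $n/4$ points, whose elements we can then name. A random
permutation has $\mcO(\log n)$ cycles, and with constant probability they all
meet $\Delta$. We measure and merge them one at a time, each in $\mcO(\log n)$
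operations.

The third step checks that the best pair found is full. For
Theorem~\ref{thm:main} we express $X$ in the standard generators. For
Theorem~\ref{thm:fast} we apply Theorem~\ref{thm:normal} and repeat the second
step, which detects a larger alternating group or a non-trivial centraliser.

\section{Details of the algorithms}\label{sec:details}

Each procedure is followed by a lemma on its output and cost. The bounds on the
cost hold for arbitrary groups and arbitrary input elements.

\subsection{Binary search among conjugates}

\begin{algorithm}[\textsc{Search}]
\IO{Elements $v,r,x$ and an integer $a\ge0$.}{An integer $0\le i<2^a$.}
\begin{enumerate}
\item Set $r_0:=r$ and $w_0:=v$. For $0\le b<a$ set $r_{b+1}:=r_b^2$ and
$w_{b+1}:=w_bw_b^{r_b}$.
\item Set $i:=0$ and $u:=1$. For $b=a-1,\dots,0$: if $w_b^u$ commutes with $x$,
set $i:=i+2^b$ and $u:=ur_b$. Return $i$.
\end{enumerate}
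\end{algorithm}

\begin{lemma}\label{la:search}
Let $v_i:=v^{r^i}$ for $0\le i<2^a$, and let $0\le j<2^a$. \textsc{Search}
returns $j$ in each of the following cases.
\begin{enumerate}
\item[(a)] The only $v_i$ not commuting with $x$ is $v_j$.
\item[(b)] $\Alt_n$ is normal in $G$, we have $v_i=\tau_{p_i,p_{i+1}}$ for
distinct points $p_0,\dots,p_{2^a}\ge3$, and $x$ stabilises $\{1,2\}$, fixes
$p_0,\dots,p_j$ and moves $p_{j+1}$.
\end{enumerate}
It uses $\mcO(a+1)$ operations and stored elements.
\end{lemma}
\begin{proof}
In both cases $x$ commutes with $v_0,\dots,v_{j-1}$, but with no product
$v_iv_{i+1}\cdots v_{i'}$ where $0\le i\le j\le i'<2^a$. In (a) this is because
exactly one factor lies outside the centraliser of $x$. In (b) the product has a
cycle containing both the fixed point $p_j$ and the moved point $p_{j+1}$ of
$x$. Since $w_b^u=v_i\cdots v_{i+2^b-1}$, induction shows that $i\le j<i+2^b$
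after $b$ has been treated. The cost is clear.
\end{proof}

\subsection{Construction of a $3$-cycle}

The candidates produced by the next algorithm are passed on one at a time and
are not stored.

\begin{algorithm}[\textsc{Candidates}]
\IO{The number $m$ and elements $x_1,\dots,x_5$.}{A sequence of elements.}\\
For each $0\le j<J$, set $z:=(x_1x_2^j)^M$ and $w:=z$, and repeat the following
steps $K$ times.
\begin{enumerate}
\item For each $0\le a\le\log_2m$, set $i:=\textsc{Search}(w^{x_4},x_5,w,a)$ and
output $[w,w^{x_4x_5^i}]$.
\item Choose $e\in\{1,\dots,T\}$ uniformly. If $[w,z^{x_3^e}]\ne1$, replace $w$
by this commutator.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:cand}
Let $G\in\{\Alt_n,\Sym_n\}$ with $n\ge n_0$, let $m$ fit $n$, and let
$x_1,\dots,x_5$ be random. With constant probability some output is a $3$-cycle.
On any input there are $\mcO(J\log(m)^3)$ outputs, and the algorithm uses
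$\mcO(JY\log m+J\log(m)^4)$ operations and $\mcO(\log m)$ stored elements.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:smooth}, with probability $1-o(1)$ some $z$ satisfies
$n/24\le|\supp z|\le n/6$. Fix the first such $z$. It is independent of $x_3$.
By Proposition~\ref{prop:descent}, with probability $1-o(1)$ Step~1 is applied
to some $w\ne1$ whose support $S$ has size $k\le n^{1/3}$. Fix the first such
$w$. It is independent of $x_4$ and $x_5$.

For random $h\in G$ put $V:=|S\cap S^h|$. Then
\[
 \prob(V=1)\ge\mathrm E(V)-\mathrm E(V(V-1))
 \ge\frac{k^2}{n}-\frac{k^4}{n^2}\ge\frac{k^2}{2n}.
\]
Choose $a$ with $n/(8k^2)<2^a\le n/(4k^2)$. By Proposition~\ref{prop:isolate},
with probability at least $1/32$ exactly one of the sets $S^{x_4x_5^i}$ with
$0\le i<2^a$ meets $S$, and it does so in one point. By
Lemma~\ref{la:search}(a) this $i$ is found, so the output is a $3$-cycle.

For the cost, note that $\log M\le Y\log m$.
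\end{proof}

\subsection{Construction of standard generators}

We first show how to measure and extract one cycle of a permutation.

\begin{algorithm}[\textsc{Cycle}]
\IO{Elements $c,g$ and the number $m$.}{An integer $\ell\le m$ and an element,
or \fail.}
\begin{enumerate}
\item Set $c':=c^g$. If $(cc')^2\ne1$, replace $c'$ by its inverse. Set
$\tau:=c^{-1}c'c^{-1}$. Write $Q_j:=g^{-j}(g\tau)^j$, and say that $j$
\emph{passes} if $c^{Q_j}\in\{c',c'^{-1}\}$.
\item Test $j=1,2,4,\dots,m$ until some $j=2^b$ does not pass. Return \fail\ if
there is none or if $b=0$.
\item By bisection find $2^{b-1}<\ell\le2^b$ such that $\ell-1$ passes and
$\ell$ does not. Return $\ell$ and $Q_{\ell-1}$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:cycle}
Let $\Alt_n$ be normal in $G$, where $9\le n\le m$. Let $c=(1,2,3)$, and let
$g\in G$ stabilise $\{1,2\}$ and move $3$. Then \textsc{Cycle} returns the
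length $\ell$ of the cycle $\gamma$ of $g$ through $3$, and the element
$(1,2)^{\ell-1}\gamma$ of $\Alt_n$. On any input it uses $\mcO(\log m)$
operations and stored elements.
\end{lemma}
\begin{proof}
Put $p_i:=3^{g^i}$. By \eqref{eq:c} we have $c'=c_{p_1}$ and
$\tau=\tau_{p_0,p_1}$. Since $Q_j$ stabilises $\{1,2\}$, the number $j$ passes
if and only if $Q_j$ maps $p_0$ to $p_1$. For $1\le j<\ell$, equations
\eqref{eq:tau} and \eqref{eq:horner} give $Q_j=(1,2)^j(p_0,\dots,p_j)\in\Alt_n$,
so $j$ passes.

The element $g\tau$ fixes $p_0$ and has the cycle $(p_1,\dots,p_{\ell-1})$.
Hence $Q_\ell$ fixes $p_0$. If $\ell<j\le2\ell-2$, then $\ell\ge3$ and $g^{-j}$
maps $p_0$ to $p_{2\ell-j}$. This point is mapped to $p_2$ by $(g\tau)^j$,
because $2\ell\equiv2\pmod{\ell-1}$. So no $j$ with $\ell\le j\le2\ell-2$
passes. The least power of two not below $\ell$ is at most $\min(2\ell-2,m)$,
and the output is as claimed.

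If the repeated squares of $g$ and $g\tau$ are stored, each step of the doubling
and of the bisection takes $\mcO(1)$ operations.
\end{proof}

\begin{algorithm}[\textsc{Complete}]
\IO{An element $c$, the number $m=2^a$, and elements $u,r,f$.}{A triple
$(s,n',x)$ with $s,x\in G$ and $n'\le m+2$, or \fail.}
\begin{enumerate}
\item Set $i:=\textsc{Search}(c^u,r,c,a-7)$ and $h:=ur^i$. Set $j:=m/8+1$,
$k:=2j+1$ and $d:=(ch^{-1})^jh^jc^{-1}$. Below, $c_p$ is computed as
$c^{d^{p-3}}$ and $\tau_{p,q}$ by \eqref{eq:c}, and
\begin{align*}
 \operatorname{first}(x)&:=4+\textsc{Search}(\tau_{3,4},d,x,a-2),\\
 \operatorname{last}(x)&:=k-1-\textsc{Search}(\tau_{k,k-1},d^{-1},x,a-2).
\end{align*}
\item Set $p:=\operatorname{first}(c^f)$, $q:=\operatorname{last}(c^f)$ and
$g:=fc_pc_q$.
\item Repeat the following $10a$ times. Set $(\ell,s):=\textsc{Cycle}(c,g,m)$,
returning \fail\ if this fails. Set $x:=gs^{-1}$. If $[x,d]=1$, return
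$(s,\ell+2,x)$. Otherwise set $g:=g\,\tau_{3,\operatorname{first}(x)}$.
\item Return \fail.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:complete}
Let $\Alt_n$ be normal in $G$ with $n\ge n_0$, let $m$ fit $n$, let $c=(1,2,3)$,
and let $u,r,f\in G$ be random. Let $Z$ be the subgroup of $G$ fixing each of
$3,\dots,n$. There is an event of constant probability on which
\textsc{Complete} returns $(s,n,x)$ with $(s,c)$ a standard pair of degree $n$,
and conditional on which $x$ is uniform in $Z$. On any input the algorithm uses
$\mcO(\log(m)^2)$ operations and $\mcO(\log m)$ stored elements.
\end{lemma}
\begin{proof}
\emph{Step 1.} The images of $u$ and $r$ are uniform in $\Alt_n$ or in $\Sym_n$.
Consider the permutations $h$ fixing $1$ for which the $2j$ points
$2^{h^e},3^{h^e}$ with $0\le e<j$ are distinct. This condition involves
$1+m/4\le n-2$ values of $h$. Exposing them in turn shows that its probability,
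in either group, is
\[
 \frac1n\prod_{e=0}^{m/4-1}\frac{n-3-e}{n-1-e}
 =\frac{(n-1-m/4)(n-2-m/4)}{n(n-1)(n-2)}\ge\frac1{5n}.
\]
For such $h$ the supports of $c$ and $c^h$ share exactly one point. As
$n/128\le2^{a-7}\le n/36$, Proposition~\ref{prop:isolate} and
Lemma~\ref{la:search}(a) show that Step~1 finds such an $h$ with constant
probability. Assume that it does. By \eqref{eq:horner},
\[
 dc=c\,c^h\cdots c^{h^{j-1}}=(1,2,3,2^h,3^h,\dots,2^{h^{j-1}},3^{h^{j-1}}).
\]
After renaming the points $4,\dots,n$ this is $(1,\dots,k)$, so $d=(3,\dots,k)$.
Thus $c_p$ and $\tau_{p,q}$ are computed correctly. Put $\Delta:=\{3,\dots,k\}$
and $\Omega:=\{3,\dots,n\}$, and note that $|\Delta|=2^{a-2}+1$. Suppose that
$x$ stabilises $\{1,2\}$ and moves a point of $\Delta$. By
Lemma~\ref{la:search}(b), $\operatorname{first}(x)$ is the least such point if
$x$ fixes $3$, and $\operatorname{last}(x)$ is the greatest if $x$ fixes $k$.

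\emph{Step 2.} The stabiliser $H$ of $\{1,2\}$ in $\Alt_n$ acts faithfully on
$\Omega$ as the full symmetric group. Hence the stabiliser of $\{1,2\}$ in $G$
is $H\times Z$. Since $k>n/4$, with constant probability $\{1^f,2^f\}=\{p,q\}$
for some $3<p<q<k$. Conditional on this set, $g=fc_pc_q$ is uniform in
$H\times Z$ by \eqref{eq:c}. We have $|\Omega|/4\le|\Delta|\le3|\Omega|/4$ and
$1+\log|\Delta|\le a$. By Proposition~\ref{prop:meet}, with constant probability
$3^g\notin\Delta$ and $g$ has at most $10a$ cycles on $\Omega$, each containing
at least two points of $\Delta$. Assume this too. The $Z$-component of $g$ is
still uniform. Now $3^f=3^g>k$ and $\supp c^f=\{p,q,3^f\}$, so Step~2 does
compute these $p$, $q$ and $g$.

\emph{Step 3.} By Lemma~\ref{la:cycle}, $s\in H$, and $x$ fixes the points in
the cycle of $g$ through $3$ and moves all other points of $\Omega$. If $g$ has
a further cycle on $\Omega$, then $x$ fixes $3$ and moves a point of $\Delta$.
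So $[x,d]\ne1$, the point $\operatorname{first}(x)$ lies in a further cycle, and
the update merges that cycle with the one through $3$. The updates do not change
the $Z$-component of $g$. Within $10a$ passes $g$ is a single cycle on $\Omega$.
Then $\ell=n-2$, and $x$ is the $Z$-component of $g$, which commutes with
$d\in H$. So the algorithm returns, and $(s,c)$ is a standard pair of degree
$n$.

Steps 1 and 2, and each pass of Step 3, take $\mcO(\log m)$ operations.
\end{proof}

\subsection{Auxiliary algorithms}

Given $s,t\in G$ and $k\ge9$, let $t':=t^s$ for odd $k$ and $t':=(t^s)^{-1}$ for
even $k$. Put
\[
 v:=t^{-1}t't^{-1},\qquad v_i:=v^{s^i},\qquad
 P_j:=s^{-j}(sv)^j=v_{j-1}\cdots v_0.
\]
If $(s,t)$ is a standard pair of degree $k$, then $v_i=\tau_{i+3,i+4}$ for
$0\le i\le k-4$, and $P_j=(1,2)^j(3,\dots,j+3)$ for $1\le j\le k-3$.

\begin{algorithm}[\textsc{IsStandard}]
\IO{Elements $s,t$ and $k\ge9$.}{\textsc{true} if all of the following hold, and
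\textsc{false} otherwise.}
\begin{enumerate}
\item $t\ne1$ and $t^3=v^2=(tv)^3=(tv_1)^2=(vv_1)^3=1$.
\item For each power of two $j$ with $2\le j<k-3$, the element $v$ commutes with
$v_j$ and with $(P_{j'-j})^{s^j}$, where $j':=\min(2j,k-3)$.
\item $(P_{k-4})^s$ conjugates $t$ to $t$ or $t^{-1}$.
\item $P_{k-3}=s$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:standard}
\textsc{IsStandard} returns \textsc{true} if and only if $(s,t)$ is a standard
pair of degree $k$. It uses $\mcO(\log(k)^2)$ operations and $\mcO(1)$ stored
elements.
\end{lemma}
\begin{proof}
The formulae above show that a standard pair satisfies the conditions.
Conversely, assume the conditions. Let $C(j)$ be the statement that any $j$
consecutive $v_i$ satisfy the Coxeter relations of $\Sym_{j+1}$. Condition~1
gives $C(2)$. Suppose that $C(j)$ holds, with $j,j'$ as in Condition~2. Since
$j'-j\le j$, the group $\langle v_j,\dots,v_{j'-1}\rangle$ is a quotient of
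$\Sym_{j'-j+1}$. It is therefore generated by $v_j$ and
$v_{j'-1}\cdots v_j=(P_{j'-j})^{s^j}$. So $v_0$ commutes with
$v_j,\dots,v_{j'-1}$, and conjugation by powers of $s$ gives $C(j')$. Hence
$C(k-3)$ holds.

In the same way $U:=\langle v_1,\dots,v_{k-4}\rangle$ is generated by $v_1$ and
$(P_{k-4})^s$, so it normalises $\langle t\rangle$. The elements
$v_1,\dots,v_{k-4}$ are conjugate in $U$ and $v_1$ inverts $t$, so they all
invert $t$. Thus $t,v_0,\dots,v_{k-4}$ satisfy \eqref{eq:moore}. The resulting
homomorphism $\Alt_k\to G$ is injective because $t\ne1$. By Condition~4 it maps
$(1,2)^{k+1}(3,\dots,k)$ to $s$.

There are $\mcO(\log k)$ checks, each taking $\mcO(\log k)$ operations.
\end{proof}

For a standard pair, $b\ge2$ and $3\le p\le k-2^b$, put
\[
 \gamma(p,b):=(P_{2^b})^{s^{p-3}}=(p,p+1,\dots,p+2^b).
\]

\begin{algorithm}[\textsc{Identify}]
\IO{A standard pair $(s,t)$ of degree $k$ and $y\in G$.}{A $3$-cycle on
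$\{1,\dots,k\}$, or \fail.}
\begin{enumerate}
\item Set $a:=\lfloor\log_2(k-3)\rfloor$ and $F:=\{3,k-2^a\}$.
\item For $b=a-1,\dots,2$, replace $F$ by the set of those $p\in F\cup(F+2^b)$
for which $[\gamma(p,b),y]\ne1$. Return \fail\ as soon as $|F|>12$.
\item Compare $y$ with each $3$-cycle of $A$ supported in
$\{1,2\}\cup\bigcup_{p\in F}\{p,\dots,p+4\}$. Return the one equal to $y$, or
\fail\ if there is none.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:identify}
\textsc{Identify} returns $y$ as a permutation if $y$ is a $3$-cycle of $A$, and
fails otherwise. It uses $\mcO(\log k)$ operations and stored elements.
\end{lemma}
\begin{proof}
Any answer is confirmed by an equality test. Let $y$ be a $3$-cycle of $A$. It
commutes with a cycle of length at least $5$ if and only if their supports are
disjoint. The two initial intervals $[p,p+2^a]$ cover $\{3,\dots,k\}$. By
induction the intervals $[p,p+2^b]$ with $p\in F$ cover
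$\supp y\setminus\{1,2\}$ at each stage. A point lies in at most four intervals
of a given stage, so $|F|\le12$ and $y$ is found.

We store all $s^{2^b}$ and $P_{2^b}$, and keep $s^{p-3}$ with each $p\in F$.
Then each stage takes $\mcO(1)$ operations. Step~3 evaluates boundedly many
words of bounded length in the $c_p$.
\end{proof}

\begin{algorithm}[\textsc{Certify}]
\IO{A standard pair $(s,t)$ of degree $k$ and a list $X$ of elements.}{An
isomorphism type with standard generators, or \fail.}\\
Perform the following steps for each $x\in X$.
\begin{enumerate}
\item Apply \textsc{Identify} to $c_3^x,\dots,c_k^x$, and read off the
permutation $\pi_x\in\Sym_k$ with $c_p^x=c_p^{\pi_x}$ for all $p$. Return \fail\
if there is none.
\item If $\pi_x$ is odd and $\theta$ is undefined, set
$\theta:=x\,\iota(\pi_x^{-1}(1,2))$, and return \fail\ unless $\theta^2=1$.
\item Return \fail\ unless $x=\iota(\pi_x)$ for even $\pi_x$, or
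$x=\theta\,\iota((1,2)\pi_x)$ for odd $\pi_x$.
\end{enumerate}
Return $\Sym_k$ with $s,t,\theta$ if $\theta$ is defined, and $\Alt_k$ with
$s,t$ otherwise.
\end{algorithm}

\begin{lemma}\label{la:certify}
\textsc{Certify} succeeds if and only if $(s,t)$ is full in
$\langle A,X\rangle$. In that case its output is correct for this group, and
$\pi_x$ is the image of $x$. It uses $\mcO(|X|k\log k)$ operations and
$\mcO(\log k)$ stored elements.
\end{lemma}
\begin{proof}
The $c_p$ generate $A$, so $\pi_x$ is unique and acts on $A$ as $x$ does. If the
pair is full, then $\pi_x$ is the image of $x$ and all tests succeed.
Conversely, suppose that all tests succeed. If $\theta$ is undefined, then
$X\subseteq A$. Otherwise $\theta$ is an involution acting on $A$ as $(1,2)$, so
$\iota$ extends to an isomorphism
$\Sym_k\to\langle A,\theta\rangle=\langle A,X\rangle$.

Every even permutation is a product of at most $k$ three-cycles, and hence a
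word of length $\mcO(k)$ in the $c_p$. Each $c_p$ costs $\mcO(\log k)$
operations. Together with Lemma~\ref{la:identify} this gives the cost.
\end{proof}

Steps 1 and 3 also show how to evaluate the isomorphism and its inverse on any
further element.

\begin{remark}\label{rem:table}
If $c_3,\dots,c_k$ are stored, then \textsc{Certify} needs only $\mcO(|X|k)$
multiplications and inversions. In Step~1, identify $c_3^x$ and $c_4^x$ to
obtain $1^{\pi_x}$ and $2^{\pi_x}$. Choose $y\in A$ of bounded support mapping
these points to $1$ and $2$, and look up each $c_p^{xy}$ among the stored
elements. For fixed $\veps$ and $N=n$, the algorithm of Theorem~\ref{thm:main}
then forms $\mcO(|X|n)$ elements, which matches Theorem~\ref{thm:lower}(2). The
look-ups need more equality tests, but they are dictionary searches if elements
have unique encodings.
\end{remark}

\subsection{The main algorithms}

In the next two algorithms $R:=\lceil\kappa\log(2/\veps)\rceil$.

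\begin{algorithm}[\textsc{FindPair}]
\IO{A group $G$, an integer $N\ge9$ and $0<\veps<1$.}{A standard pair of degree
at most $N$, or \fail.}\\
Repeat the following steps $R$ times.
\begin{enumerate}
\item Choose random $x_1,\dots,x_8\in G$. Call $\textsc{IsStandard}(x_1,x_2,k)$
for $9\le k\le\min(N,n_0)$.
\item For each power of two $m$ with $n_0\le m<2N$, and each output $c$ of
$\textsc{Candidates}(m,x_1,\dots,x_5)$, call
$\textsc{Complete}(c,m,x_6,x_7,x_8)$. If this returns $(s,k,x)$ with
$9\le k\le N$, call $\textsc{IsStandard}(s,c,k)$.
\end{enumerate}
Return an accepted pair of largest degree, or \fail\ if there is none.
\end{algorithm}

\begin{lemma}\label{la:find}
If $G\in\{\Alt_n,\Sym_n\}$ with $9\le n\le N$, then \textsc{FindPair} returns a
full pair with probability at least $1-\veps$. On any input it takes time
$\mcO(R(L(N)^{3/2}\mu+\rho))$ and stores $\mcO(\log N)$ elements.
\end{lemma}
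\begin{proof}
Each round finds a standard pair of degree $n$ with constant probability. For
$n<n_0$ this happens in Step~1 with probability at least $(n_0!)^{-2}$. For
$n\ge n_0$ it follows from Lemmas~\ref{la:cand} and~\ref{la:complete}, since the
candidates are independent of $x_6,x_7,x_8$. Such a pair is full, and by
Lemma~\ref{la:standard} no pair of larger degree is accepted.

In one round, each $m$ costs
\[
 \mcO(JY\log m+J\log(m)^5)=\mcO\bigl(L(m)^{29/20}\log m\bigr)
\]
operations. There are $\mcO(\log N)$ values of $m$. As $L(2N)=\mcO(L(N))$ and
$\log N=L(N)^{o(1)}$, their total is $\mcO(L(N)^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \textsc{FindPair}, and apply \textsc{Certify} once to its output and $X$.
Report failure if either fails. The degree of the pair is at most $N$, and it is
at most $n$ if $G\cong\Alt_n$ or $G\cong\Sym_n$. The theorem follows from
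Lemmas~\ref{la:certify} and~\ref{la:find}.
\end{proof}

\begin{algorithm}[\textsc{IsFull}]
\IO{A group $G$, a standard pair $(s,t)$ of degree $k$, and $0<\veps<1$.}{An
isomorphism type with standard generators, or \fail.}
\begin{enumerate}
\item If $k<n_0$, return the result of \textsc{Certify} for $2R$ random
elements, drawn one at a time.
\item Repeat the following $R$ times, with new random $u,r,f\in G$.
 \begin{enumerate}
 \item Return \fail\ if \textsc{Identify} fails on $t^f$.
 \item For both powers of two $m$ with $k\le m<4k$, call
 $\textsc{Complete}(t,m,u,r,f)$. Whenever this returns $(s',k',x)$, proceed as
 follows. Return \fail\ if $k'>k$ and $\textsc{IsStandard}(s',t,k')$ holds.
 Return \fail\ if $x\ne1$ and $x$ commutes with $s$ and $t$. Set $\theta:=x$ if
 $s^x=s$ and $t^x=t^{-1}$.
 \end{enumerate}
\item Return $\Sym_k$ with $s,t,\theta$ if $\theta$ is defined, and $\Alt_k$
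with $s,t$ otherwise.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:full}
With probability at least $1-\veps$, \textsc{IsFull} returns the type and
standard generators of $G$ if the pair is full, and fails if it is not. It takes
time $\mcO(R(\log(k)^2\mu+\rho))$ and stores $\mcO(\log k)$ elements.
\end{lemma}
\begin{proof}
Let $k<n_0$. A given proper subgroup contains $R$ random elements with
probability at most $2^{-R}$. Apply this to each half of the list. With
probability at least $1-2^{1-R}$, the group generated by $A$ and the list either
equals $G$ or contains $A$ with index at least $4$. In the second case the pair
is full in neither group. So Lemma~\ref{la:certify} gives the claim.

Now let $k\ge n_0$, and suppose that the pair is full. Then $t^f$ is a $3$-cycle
of $A$, no larger alternating group embeds in $G$, and $A$ has trivial
centraliser. So the algorithm does not fail. Any $\theta$ acts on $A$ as
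$(1,2)$. Hence $\theta$ is never defined for $\Alt_k$, and it can only be
$(1,2)$ for $\Sym_k$. In the latter case $Z=\langle(1,2)\rangle$ in
Lemma~\ref{la:complete}, so each round finds $\theta$ with constant probability.

Suppose that the pair is not full. We show that each round fails with constant
probability. We may assume that (a) fails with probability less than $1/4$. Then
Theorem~\ref{thm:normal} gives a normal subgroup $\Alt_n$ with $k\le n<2k$ in
which $t$ is a $3$-cycle, and one of the values of $m$ fits $n$. If $n>k$, then
by Lemma~\ref{la:complete} a standard pair of degree $n$ is found with constant
probability. If $n=k$, then $A$ is normal, so its centraliser $C$ is
non-trivial. The group $Z$ of Lemma~\ref{la:complete} contains $C$ with index at
most $2$. A uniform element of $Z$ therefore lies in $C\setminus\{1\}$ with
probability at least $1/4$. In both cases (b) fails with constant probability.

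The cost follows from the bounds for the procedures called.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Run \textsc{FindPair} and then \textsc{IsFull}, both with error bound $\veps/2$,
and give a negative answer if either fails. If $G$ is not one of the groups
sought, then no pair of degree at most $N$ is full. The theorem follows from
Lemmas~\ref{la:find} and~\ref{la:full}.
\end{proof}

\section{Probability estimates}\label{sec:prob}

Asymptotic notation in this section refers to $n\to\infty$. In
Propositions~\ref{prop:smooth} and~\ref{prop:descent} it suffices to treat
$\Sym_n$. Indeed, conditioning at most two random elements to be even multiplies
the failure probability by at most $4$.

\subsection{Long cycles of smooth length}

An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$. We
use two published results.
\begin{itemize}
\item For fixed $\alpha>0$, the number of $L(x)^\alpha$-smooth positive integers
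up to $x$ is $xL(x)^{-1/(2\alpha)+o(1)}$. This is the usual special case of the
theorem of Canfield, Erd\H{o}s and Pomerance \cite{CEP}.
\item If $n$ is large and $\sigma\in\Sym_n$ has at most $\sqrt n$ fixed points,
then $|\chi(\sigma)|\le\chi(1)^{5/6}$ for every irreducible character $\chi$.
This is a special case of a theorem of Larsen and Shalev \cite[Theorem~1.3]{LS}.
\end{itemize}

\begin{proposition}\label{prop:smooth}
Let $G\in\{\Alt_n,\Sym_n\}$, let $m$ fit $n$, and let $x,y\in G$ be random. With
probability $1-o(1)$ there is $0\le j<J$ such that
$n/24\le|\supp(xy^j)^M|\le n/6$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the set of $Y$-smooth integers in $[5n/6,11n/12]$. At least
$nL(n)^{-5/7+o(1)}$ integers up to $n/12$ are $Y$-smooth. Each of them can be
multiplied by a power of two to lie in $(n/24,n/12]$, and then by an integer at
most $22$ to lie in $\Lambda$. An element of $\Lambda$ arises in $\mcO(\log n)$
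ways, so $|\Lambda|\ge nL(n)^{-5/7+o(1)}$.

Let $\mathcal C\subseteq\Sym_n$ consist of the permutations with a cycle of
length $\ell\in\Lambda$ and a cycle of prime length $q$, where
$(n-\ell)/2<q\le n-\ell-2$. Here $\ell$ divides $M$, while $q>n/24>Y$ does not.
So $n/24\le|\supp g^M|\le n/6$ for all $g\in\mathcal C$. An element of
$\mathcal C$ determines both cycles. By the prime number theorem, the density of
$\mathcal C$ is therefore
\[
 \beta=\sum_{\ell,q}\frac1{\ell q}
 =\Omega\Bigl(\frac{|\Lambda|}{n\log n}\Bigr),
 \qquad\text{so}\qquad\beta\ge L(n)^{-5/7+o(1)}.
\]
Exactly half of $\mathcal C$ is even, since at least two points lie outside the
two cycles.

Write the indicator function of $\mathcal C$ as $\sum_\chi b_\chi\chi$. Then
$\sum_\chi b_\chi^2=\beta$, the trivial character has coefficient $\beta$, and
the sign character has coefficient $0$. All other irreducible characters have
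degree at least $n-1$. If $\sigma$ has at most $\sqrt n$ fixed points, the
orthogonality relations give
\[
 \prob(x\in\mathcal C,\ x\sigma\in\mathcal C)
 =\sum_\chi b_\chi^2\frac{\chi(\sigma)}{\chi(1)}
 \le\beta^2+\beta(n-1)^{-1/6}.
\]

The expected number of points in cycles of $y$ of length less than $J$ is
$J-1=n^{o(1)}$. So with probability $1-o(1)$, each of $y,\dots,y^{J-1}$ has at
most $\sqrt n$ fixed points. Fix such a $y$. The number of $0\le j<J$ with
$xy^j\in\mathcal C$ has mean $J\beta$ and variance at most
$J\beta+J^2\beta(n-1)^{-1/6}$. By Chebyshev's inequality it is zero with
probability at most $(J\beta)^{-1}+\beta^{-1}(n-1)^{-1/6}$. This is $o(1)$,
because $3/4>5/7$ and $\beta^{-1}=n^{o(1)}$.
\end{proof}

\subsection{Iterated commutators}

\begin{proposition}\label{prop:descent}
Let $G\in\{\Alt_n,\Sym_n\}$, let $m$ fit $n$, and let $z\in G$ satisfy
$n/24\le|\supp z|\le n/6$. Choose $r\in G$ and
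$e_1,\dots,e_{K-1}\in\{1,\dots,T\}$ uniformly and independently. Put $w_0:=z$.
Let $w_i:=[w_{i-1},z^{r^{e_i}}]$ if this is non-trivial, and $w_i:=w_{i-1}$
otherwise. With probability $1-o(1)$, uniformly in $z$, some $w_i$ moves at most
$n^{1/3}$ points.
\end{proposition}
\begin{proof}
Put $S:=\supp z$, $\delta:=|S|/n$ and $\eta:=\log(m)^{-3}$. Call a point
\emph{long} if its cycle under $r$ has length greater than $T$. The expected
number of other points is $T$, so with probability $1-o(1)$ there are at most
$n^{1/4}$ of them.

For uniform $e\in\{1,\dots,T\}$, let $\xi_p$ be the indicator of $p\in S^{r^e}$.
We claim that, with probability $1-o(1)$ over $r$,
\begin{equation}\label{eq:pair}
 |\mathrm E_e(\xi_p)-\delta|\le\eta\quad\text{and}\quad
 |\mathrm E_e(\xi_p\xi_q)-\delta^2|\le\eta
\end{equation}
for all distinct long points $p,q$. The probability in question depends only on
$|S|$. So we may fix $r$ and let $S$ be a random set of size $\delta n$. Given
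$p$ and $q$, the two averages depend on which of the at most $2T$ points
$p^{r^{-e}},q^{r^{-e}}$ lie in $S$. Each point affects them by at most $2/T$. If
these points belonged to $S$ independently with probability $\delta$, the
averages would have means $\delta$ and $\delta^2$. By the bounded differences
inequality \cite{McD}, each inequality in \eqref{eq:pair} would then fail with
probability at most
\[
 2\exp\Bigl(-\frac{2\eta^2}{2T(2/T)^2}\Bigr)
 \le2\exp(-\log(m)^2/4)=o(n^{-2}).
\]
The true distribution arises by sampling at most $2T$ independent uniform
points, conditioning them to be distinct, and testing membership in a fixed set.
The condition has probability at least $1/2$, so the bound at most doubles. A
union bound proves the claim.

Fix $r$ with both properties. Let $w$ be any permutation moving $k>n^{1/3}$
points, and let $W$ be the set of long points in $\supp w$. By \eqref{eq:pair},
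\[
 \mathrm E_e\Bigl(\sum_{p\in W}(\xi_p-\delta)\Bigr)^2\le k+2\eta k^2.
\]
Since $\delta\le1/6$, we have $|W\cap S^{r^e}|\le k/5$ with probability
$1-\mcO(\eta)$. In that case \eqref{eq:comm} gives
\begin{equation}\label{eq:shrink}
 |\supp[w,z^{r^e}]|\le3(k/5+n^{1/4})\le3k/4.
\end{equation}
As $k>2n^{1/4}$, there is $p\in W$ with $q:=p^w\in W$. With probability at least
$\delta-\delta^2-2\eta\ge1/30$ we have $\xi_p=1$ and $\xi_q=0$. Then $S^{r^e}$
is not invariant under $w$, so $[w,z^{r^e}]\ne1$.

These estimates apply at each step, conditional on the past, as long as the
support exceeds $n^{1/3}$. Suppose that it always does. Then either
\eqref{eq:shrink} is violated at some step, or at most $4\log n$ of the
commutators are non-trivial. The first event has probability $\mcO(K\eta)=o(1)$.
The second has probability $o(1)$, by comparison with a binomial variable with
parameters $K-1$ and $1/30$.
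\end{proof}

\subsection{Isolated intersections}

\begin{proposition}\label{prop:isolate}
Let $G\in\{\Alt_n,\Sym_n\}$, let $S$ be a set of $k\ge2$ points, and let $I$ be
an integer with $1\le I\le n/(4k^2)$. Let $\mathcal H\subseteq G$ have density
$\beta$, and suppose that $S^h$ meets $S$ for all $h\in\mathcal H$. For random
$u,r\in G$, with probability at least $I\beta/2$ there is exactly one $0\le i<I$
for which $S^{ur^i}$ meets $S$, and $ur^i\in\mathcal H$ for this $i$.
\end{proposition}
\begin{proof}
For points $p,q$, the probability that $p^{r^e}=q$ for some $0<e<I$ is at most
$I/n$. In $\Sym_n$ it equals $(I-1)/n$ if $p=q$, and it is at most $(I-1)/(n-1)$
by symmetry if $p\ne q$. It is the same in $\Alt_n$, as at most $n-2$ values of
$r$ are exposed. The same bound holds for $-I<e<0$.

Fix $i$. The element $h:=ur^i$ is uniform and independent of $r$. Given $h$, the
probability that $S^{hr^e}$ meets $S$ for some $0<|e|<I$ is at most
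$2k^2I/n\le1/2$. So the required event holds with this $i$ with probability at
least $\beta/2$. These $I$ events are disjoint.
\end{proof}

\subsection{Cycles meeting a given set}

\begin{proposition}\label{prop:meet}
Let $p\in\Delta\subset\Omega$, where $D:=|\Delta|\ge2$ and $\nu:=|\Omega|$
satisfy $\nu/4\le D\le3\nu/4$. With probability at least $3/80$, a random
permutation $g$ of $\Omega$ satisfies $p^g\notin\Delta$ and has at most
$10(1+\log D)$ cycles, each containing at least two points of $\Delta$.
\end{proposition}
\begin{proof}
At least a third of the permutations of $\Delta$ have no fixed point, and the
mean number of cycles of a permutation of $\Delta$ is at most $1+\log D$. By
Markov's inequality, at least $D!/5$ of them have no fixed point and at most
$10(1+\log D)$ cycles. Take one of these in cycle notation, and insert a point
of $\Omega\setminus\Delta$ directly after $p$. Then insert the remaining points
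in a fixed order, each directly after a point already present other than $p$.
There are $(\nu-D)(\nu-2)!/(D-1)!$ ways to do this. The resulting permutations
are distinct and have the required properties. Their proportion is at least
$D(\nu-D)/(5\nu(\nu-1))\ge3/80$.
\end{proof}

\subsection{Classes consisting mostly of $3$-cycles}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Put $D:=t^G$ and $D_0:=t^A$, so that $|D_0|>3|D|/4$. A random conjugate of an
element of $D$ lies outside $D_0$ with probability less than $1/4$. Hence any
four elements of $D$ can be conjugated simultaneously into $D_0$.

Call $a,b\in D$ \emph{adjacent} if $ab$ has order $2$. Two $3$-cycles are
adjacent if and only if they have the form $(i,j,p)$ and $(i,j,q)$ with
$p\ne q$. The $3$-cycles adjacent to both are the remaining cycles $(i,j,r)$,
and these are adjacent to each other. For adjacent $a,b\in D$, let $\Gamma(a,b)$
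consist of $a$, $b$ and their common neighbours in $D$. Conjugating four
elements at a time into $D_0$ shows that the elements of $\Gamma(a,b)$ are
pairwise adjacent. Put $B(a,b):=\langle\Gamma(a,b)\rangle$.

The set $\Gamma(c_3,c_4)$ contains $c_3,\dots,c_k$. Let its size be $n-2$. By
\eqref{eq:carm} and simplicity, $B:=B(c_3,c_4)$ is isomorphic to $\Alt_n$, with
$A$ as the alternating group on the first $k$ points. All $3$-cycles of $B$ lie
in $D$. So $3/4<|D_0|/|D|\le(k/n)^3$, and $n<2k$. Since $B$ is $4$-transitive,
every adjacent pair $a,b\in D_0$ is conjugate in $B$ to $c_3,c_4$. Thus
$B(a,b)=B$ for all such pairs.

Let $g\in G$. The set $D_0\cap D_0^{g^{-1}}$ has at least $2|D_0|-|D|>|D_0|/2$
elements. The adjacency graph on $D_0$ is regular of positive degree, so this
set contains an adjacent pair $a,b$. Then $B^g=B(a,b)^g=B(a^g,b^g)=B$. Hence $B$
is normal.
\end{proof}

\section{The lower bound}\label{sec:lower}

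\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Dixon's theorem \cite{Dix}, at least half of all pairs in $\Alt_n$ generate
it when $n$ is large. So there are at least $\frac12(n!/2)^d$ generating
$d$-tuples. By averaging, we can fix the coin tosses of the algorithm so that at
least half of these tuples are accepted for some values of the random group
elements. The algorithm is now a binary decision tree which branches only on
equality tests.

Suppose that the generating tuples $(x_i)$ and $(x_i')$ reach the same accepting
leaf, using random elements $(r_j)$ and $(r_j')$ respectively. Run the algorithm
in $\Alt_n\times\Alt_n$ on the pairs $(x_i,x_i')$, with random elements
$(r_j,r_j')$. By induction, each equality test has the same outcome in both
coordinates, and hence also in the product. So this run reaches the same leaf.
If the pairs $(x_i,x_i')$ generated $\Alt_n\times\Alt_n$, this finite run would
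have positive probability, contrary to the hypothesis. They therefore generate a
proper subgroup which projects onto both factors. As $\Alt_n$ is simple, this
subgroup is the graph of an automorphism. Thus $(x_i)$ and $(x_i')$ are
conjugate under $\Sym_n$.

Consequently each accepting leaf is reached by at most $n!$ generating tuples,
and the number of accepting leaves reached is at least
\[
 \frac{(n!/2)^d}{4\,n!}=2^{-d-2}(n!)^{d-1}.
\]
Taking binary logarithms proves (1).

For (2), suppose that each of these accepting runs involves at most $Q$
elements, including the input and the identity. List the elements of a run in
order, and record for each one the first position holding an equal element. This
record determines the outcome of every test, and hence the leaf. There are at
most $\sum_{i\le Q}i!\le Q^Q$ records, so $Q\log Q=\Omega(dn\log n)$. For
$d\le n$ this gives $Q=\Omega(dn)$.
\end{proof}

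\begin{thebibliography}{99}
\bibitem{BBS} L.~Babai, R.~Beals and \'A.~Seress, On the diameter of the
symmetric group: polynomial bounds, \emph{Proc.\ SODA 2004}, 1108--1112.
\bibitem{BH} L.~Babai and T.~P.~Hayes, Near-independence of permutations and an
almost sure polynomial bound on the diameter of the symmetric group,
\emph{Proc.\ SODA 2005}, 1057--1066.
\bibitem{Beals} R.~Beals, C.~R.~Leedham-Green, A.~C.~Niemeyer, C.~E.~Praeger and
\'A.~Seress, A black-box group algorithm for recognizing finite symmetric and
alternating groups, I, \emph{Trans.\ Amer.\ Math.\ Soc.} 355 (2003), 2097--2113.
\bibitem{BP} S.~Bratus and I.~Pak, Fast constructive recognition of a black box
group isomorphic to $S_n$ or $A_n$ using Goldbach's conjecture,
\emph{J.\ Symbolic Comput.} 29 (2000), 33--57.
\bibitem{BCLO} J.~N.~Bray, M.~D.~E.~Conder, C.~R.~Leedham-Green and
E.~A.~O'Brien, Short presentations for alternating and symmetric groups,
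\emph{Trans.\ Amer.\ Math.\ Soc.} 363 (2011), 3277--3285.
\bibitem{CEP} E.~R.~Canfield, P.~Erd\H{o}s and C.~Pomerance, On a problem of
Oppenheim concerning ``factorisatio numerorum'', \emph{J.\ Number Theory} 17
(1983), 1--28.
\bibitem{CM} H.~S.~M.~Coxeter and W.~O.~J.~Moser, \emph{Generators and Relations
for Discrete Groups}, 4th ed., Springer, 1980.
\bibitem{Dix} J.~D.~Dixon, The probability of generating the symmetric group,
\emph{Math.\ Z.} 110 (1969), 199--205.
\bibitem{GKKL} R.~M.~Guralnick, W.~M.~Kantor, M.~Kassabov and A.~Lubotzky,
Presentations of finite simple groups: a computational approach,
\emph{J.\ Eur.\ Math.\ Soc.} 13 (2011), 391--458.
\bibitem{HSZ} H.~A.~Helfgott, \'A.~Seress and A.~Zuk, Random generators of the
symmetric group: diameter, mixing time and spectral gap, arXiv:1311.6742.
\bibitem{JLNP} S.~Jambor, M.~Leuner, A.~C.~Niemeyer and W.~Plesken, Fast
recognition of alternating groups of unknown degree, arXiv:1306.0767.
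\bibitem{LS} M.~Larsen and A.~Shalev, Characters of symmetric groups: sharp
bounds and applications, \emph{Invent.\ Math.} 174 (2008), 645--687.
\bibitem{Len} H.~W.~Lenstra, Jr., Factoring integers with elliptic curves,
\emph{Ann.\ of Math.} 126 (1987), 649--673.
\bibitem{McD} C.~McDiarmid, On the method of bounded differences, \emph{Surveys
in Combinatorics 1989}, Cambridge University Press, 148--188.
\end{thebibliography}

\end{document}
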